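\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spann}{span}

\begin{document}
\title[Homogeneous minimal submanifolds of symmetric spaces]{Homogeneous minimal submanifolds\\of symmetric spaces of noncompact type}
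\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homogeneous minimal submanifolds of symmetric spaces of noncompact type, in arbitrary rank and codimension. Each one is swept out from a totally geodesic submanifold by a unipotent group satisfying a moment map equation. Their congruence classes form the quotient of an explicit compact real algebraic set by the isotropy group. We also show that a minimal submanifold with a cocompact connected group of ambient isometries is homogeneous. As applications, we decide algebraically which isometric actions have a minimal orbit, and we prove that such an orbit is unique up to congruence, always stable, and area-minimizing under an explicit numerical condition.
\end{abstract}

\maketitle

\section{Introduction and main results}

An isometric action is often best understood through one distinguished orbit. On a symmetric space of noncompact type, a cohomogeneity one action with a singular orbit is determined by that orbit, and the orbit is minimal~\cite{BB}. The classification of these actions is thus a special case of a more general problem: to find all homogeneous minimal submanifolds.

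The special case is now settled. Berndt and Tamaru~\cite{BT} showed that the singular orbits that are not totally geodesic come from two procedures, the canonical extension and the nilpotent construction. D\'iaz-Ramos, Dom\'inguez-V\'azquez and Otero~\cite{DDO} refined this into a structural result that is effective in any rank and for reducible spaces. Sanmart\'in-L\'opez and Solonenko~\cite{SS} then completed the classification. They also proved that these singular orbits, and all totally geodesic submanifolds, are orbits of subgroups $S=(S\cap A)(S\cap N)$ of an Iwasawa group $AN$.

Much less is known about the general problem. Homogeneous minimal submanifolds are totally geodesic in Euclidean spaces (Di Scala~\cite{Di}) and in real hyperbolic spaces (Di Scala and Olmos~\cite{DO}). Alekseevsky and Di Scala~\cite{AD} began the study of the other symmetric spaces of noncompact type. They proved that if a group has a totally geodesic orbit, then all its minimal orbits are totally geodesic, and they found minimal orbits of subgroups of $AN$ that are not. Further families appear in~\cite{BB,Ta,DV,BS}. Recently, Cidre-D\'iaz and Dom\'inguez-V\'azquez~\cite{CD} obtained the classification in complex hyperbolic spaces. To our knowledge, the problem was open for the remaining spaces of rank one and in higher rank.

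The purpose of this article is to solve it for all symmetric spaces of noncompact type. We write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ is the isotropy group of a point $o$. The space may be reducible, with any symmetric metric. A \emph{homogeneous} submanifold is an orbit of a connected closed subgroup of $G$, congruence refers to $G$, and submanifolds are connected and properly embedded. The other terms in our main result are explained after its statement.

\begin{theo}\label{th:main}
Let $M=G/K$ be a symmetric space of noncompact type, and let $P$ be a submanifold through $o$. The following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $P$ is minimal and homogeneous.
\item $P$ is minimal and invariant under a connected closed subgroup $H$ of $G$ such that $P/H$ is compact.
\item $P=P(\g t,\g u)$ for a balanced pair $(\g t,\g u)$.
\item $P=P(\g t,\g u)$ for a balanced pair $(\g t,\g u)$ with $\g t$ abelian.
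\end{enumerate}
Every group $H$ as in {\rm (ii)} is transitive on $P$. Two pairs as in {\rm (iv)} give congruent submanifolds if and only if they are conjugate under $K$.
\end{theo}

Let $\g g=\g k\oplus\g p$ be the Cartan decomposition at $o$, let $\theta$ be the Cartan involution, and put $X^t=-\theta X$. The metric on $T_oM\cong\g p$ extends to an invariant form $\B$ on $\g g$, which is a positive multiple of the Killing form on each simple ideal. We use the inner product $\langle X,Y\rangle=\B(X,Y^t)$, and $\ominus$ denotes orthogonal complement. A subalgebra $\g u$ is \emph{unipotent} if $\ad X$ is nilpotent on $\g g$ for all $X\in\g u$. Its \emph{moment} is
\[
m(\g u)=\sum_{i=1}^d[X_i,X_i^t]\in\g p,
\]
where $X_1,\dots,X_d$ is any orthonormal basis of $\g u$. A \emph{balanced pair} $(\g t,\g u)$ consists of a Lie triple system $\g t\subset\g p$ and a unipotent subalgebra $\g u$ such that
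\begin{enumerate}
\item[(BP1)] $[\g t,\g u]\subset\g u$, and
\item[(BP2)] $m(\g u)\in\g t$.
\end{enumerate}
If $U$ is the connected subgroup with Lie algebra $\g u$, we define
\[
P(\g t,\g u)=U\Exp(\g t)\cdot o.
\]
The choice $\g u=0$ gives the totally geodesic submanifolds. Their canonical extensions arise when $\g u$ is the nilradical of a parabolic subalgebra. The pairs in (iv) are cut out by polynomial equations in a finite union of products of Grassmannians. Hence Theorem~\ref{th:main} identifies the moduli space of homogeneous minimal submanifolds with the quotient of a compact real algebraic set by $K$.

Our first application decides whether a given connected closed subgroup $H$ has a minimal orbit, without reference to a base point. The ideal $\g u=[\g h,\rad\g h]$ is unipotent. Let $w\in\bigwedge^d\g g$ span the line $\bigwedge^d\g u$, where $d=\dim\g u$. The first condition is:
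\begin{enumerate}
\item[(M1)] $\g h=\g r\oplus\g u$ for a subalgebra $\g r$ whose center consists of semisimple elements of $\g g$.
\end{enumerate}
Given such an $\g r$, the hyperbolic parts of its central elements form an abelian subspace $\g a_{\g r}$, which normalizes $\g u$ and on which $\B$ is positive definite. Define $\beta\in\g a_{\g r}$ by $\B(\beta,Y)=\tr(\ad Y|_{\g u})$ for all $Y\in\g a_{\g r}$. Let $L'$ be the connected subgroup with Lie algebra
\[
\g l'=\{Y\in\g g:[Y,\beta]=0,\ \B(Y,\beta)=0\}.
\]
The second condition is:
\begin{enumerate}
\item[(M2)] The orbit $L'\cdot w$ is closed in $\bigwedge^d\g g$.
\end{enumerate}

\begin{theo}\label{th:existence}
A connected closed subgroup $H$ of $G$ has a minimal orbit in $M$ if and only if {\rm (M1)} and {\rm (M2)} hold for some $\g r$. Any two minimal $H$-orbits are congruent by an element of $G$ that normalizes $H$.
\end{theo}

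The second application concerns the volume functional. For $P=P(\g t,\g u)$ with $\g t$ abelian, put $\sigma(P)=|m(\g u)|$. By Theorem~\ref{th:main} this number depends only on $P$. It is positive unless $P$ is a flat.

\begin{theo}\label{th:stable}
Let $P$ be a homogeneous minimal submanifold of $M$.
\begin{enumerate}[{\rm (i)}]
\item $P$ is stable. More precisely, the second variation of volume along a compactly supported normal field $V$ is at least $\frac14\sigma(P)^2\int_P|V|^2$.
\item If the sectional curvature of $M$ is at least $-\kappa$ and $\sigma(P)\geq100\sqrt\kappa$, then $P$ is calibrated, and hence area-minimizing. There is a universal constant $c$ such that this applies whenever $M$ is irreducible of rank $r$ and $\dim P\geq c\,r^{3/2}$.
\end{enumerate}
\end{theo}

For comparison, an irreducible space of rank $r$ has dimension greater than $r^2/2$. We do not know whether the numerical hypothesis in (ii) can be removed.

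Next we return to the singular orbits with which we began. Fix an Iwasawa decomposition $\g g=\g k\oplus\g a\oplus\g n$, with restricted root spaces $\g g_\lambda$ and simple roots $\Lambda$. For $\Phi\subset\Lambda$, let $\g a_\Phi=\bigcap_{\alpha\in\Phi}\ker\alpha$, and let $\g n_\Phi$ be the sum of the positive root spaces $\g g_\lambda$ with $\lambda\notin\spann\Phi$. The root spaces with $\lambda\in\spann\Phi$ generate a semisimple subalgebra $\g s_\Phi$, whose group has the boundary component $B_\Phi$ as its orbit through $o$. For $\alpha\in\Lambda\setminus\Phi$, let $\g n_\Phi^\alpha$ be the sum of the $\g g_\lambda$ with $\lambda-\alpha\in\spann\Phi$.

\begin{theo}\label{th:slice}
Let $P$ be an orbit of a connected closed subgroup of $G$ whose slice representation is irreducible and of dimension at least two. Then, for some $\Phi\subset\Lambda$, $P$ is congruent to one of the following:
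\begin{enumerate}
\item[\rm (CE)] The canonical extension $A_\Phi N_\Phi\cdot O$ of a totally geodesic submanifold $O$ of $B_\Phi$.
\item[\rm (NC)] The orbit through $o$ of the connected group with Lie algebra $\g a\oplus(\g n\ominus\g v)$, where $\g v$ is an $\g s_\Phi$-invariant subspace of $\g n_\Phi^\alpha$ for some $\alpha\in\Lambda\setminus\Phi$.
\end{enumerate}
\end{theo}

Thus the dichotomy found in \cite{BT,DDO} for cohomogeneity one persists in every cohomogeneity, and the admissibility condition of the nilpotent construction becomes a linear one.

In rank one, Theorem~\ref{th:main} gives an explicit list. It covers the quaternionic hyperbolic spaces and the Cayley hyperbolic plane, as well as the known real and complex cases.

\begin{theo}\label{th:rank1}
Let $M$ have rank one, with $\g n=\g g_\alpha\oplus\g g_{2\alpha}$. Up to congruence, the homogeneous minimal submanifolds of positive dimension are precisely the orbits through $o$ of the connected groups with Lie algebra
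\[
\g a\oplus\g w_1\oplus\g w_2,\qquad \g w_1\subset\g g_\alpha,\qquad [\g w_1,\g w_1]\subset\g w_2\subset\g g_{2\alpha}.
\]
Two of them are congruent if and only if the pairs $(\g w_1,\g w_2)$ are conjugate under $Z_K(\g a)$.
\end{theo}

The following example shows why invariant theory cannot be avoided in higher rank.

\begin{example}(\emph{Spaces of matrices.})
Let $M=\s{SL}_{p+q}(\R)/\s{SO}_{p+q}$. Let $\g u$ be any $d$-dimensional space of $p\times q$ matrices, placed in the upper right block, and let $\g h=\R\,\mathrm{diag}(qI_p,-pI_q)\oplus\g u$. The orbit $H\cdot o$ is minimal if and only if a basis of $\g u$ that is orthonormal for the trace form satisfies
\[
\sum_iX_iX_i^t=\frac dp I_p,\qquad \sum_iX_i^tX_i=\frac dq I_q.
\]
By Theorem~\ref{th:existence}, $H$ has a minimal orbit if and only if the Pl\"ucker vector of $\g u$ has a closed orbit under $\s{SL}_p(\R)\times\s{SL}_q(\R)$.
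\end{example}

Our method does not use maximal subgroups. We attach to $H$ the direction at infinity in which the volume of the $U$-orbits decreases fastest, and we test minimality against its Busemann function. This is Kempf's optimal direction~\cite{Ke}, in the geometric form given by Kapovich, Leeb and Millson~\cite{KLM}. The strategy is modelled on the use of invariant theory for Einstein manifolds by Heber~\cite{He}, Lauret~\cite{La}, and B\"ohm and Lafuente~\cite{BL2}. The last of these works also suggests the cocompact setting of Theorem~\ref{th:main}(ii). The calibration in Theorem~\ref{th:stable} adapts Lawlor's method for cones~\cite{Law}.

\medskip
The paper has four more sections. Section~\ref{sec:prelim} collects facts about parabolic subgroups and treats reductive groups. Section~\ref{sec:unipotent} studies the volume of unipotent orbits. Theorem~\ref{th:main} is proved in Section~\ref{sec:structural}, and Theorems~\ref{th:existence}--\ref{th:rank1} are deduced in Section~\ref{sec:applications}.

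\section{Parabolic subgroups and reductive actions}\label{sec:prelim}

In \S\ref{subsec:parabolic} we fix notation and state the standard facts that we need; see \cite{Eb,Kn} for background. In \S\ref{subsec:reductive} we prove the reductive case of Theorem~\ref{th:main}.

\subsection{Parabolic and triangular subgroups}\label{subsec:parabolic}
Subscripts $\g k$ and $\g p$ denote orthogonal projections. The adjoint of $\ad X$ is $\ad X^t$. If $X^*$ is the Killing field of $X\in\g g$ and $\mathcal R$ is the curvature tensor, then for $v,y\in\g p$ we have
\begin{equation}\label{eq:killing}
X^*(o)=X_{\g p},\qquad \nabla_vX^*=[X_{\g k},v],\qquad \langle\mathcal R(v,y)y,v\rangle=-|[v,y]|^2.
\end{equation}
For a function $\varphi$ on $M$ and a submanifold $P$ with (unnormalized) mean curvature vector $\mathcal H$,
\begin{equation}\label{eq:laplace}
\Delta_P\varphi=\tr_{TP}\Hess\varphi+\langle\mathcal H,\nabla\varphi\rangle.
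\end{equation}
Here and below, $\nabla$ and $\Hess$ refer to $M$.

Let $\beta\in\g p$ be nonzero, and let $\xi$ be the endpoint of the ray $\Exp(t\beta)\cdot o$, $t\geq0$. Put $\g l_\beta=Z_{\g g}(\beta)$, and let $\g n_\beta$ be the sum of the eigenspaces of $\ad\beta$ with positive eigenvalue. The stabilizer of $\xi$ has Lie algebra $\g l_\beta\oplus\g n_\beta$. The submanifold $F_\beta=\Exp(\g l_\beta\cap\g p)\cdot o$ is totally geodesic and orthogonal to the $N_\beta$-orbits, and
\begin{equation}\label{eq:horo}
N_\beta\times F_\beta\to M,\qquad (n,x)\mapsto n\cdot x,
\end{equation}
is a diffeomorphism. The Busemann function of $\xi$ is smooth and convex, and the kernel of its Hessian is the distribution tangent to the submanifolds $n\cdot F_\beta$. Isometries that fix $\xi$ change it by additive constants.

If $\beta$ lies in the closed positive Weyl chamber and $\Phi=\{\alpha\in\Lambda:\alpha(\beta)=0\}$, then $\g n_\beta=\g n_\Phi$, $Z_G(\beta)=Z_G(\g a_\Phi)$ and $F_\beta=A_\Phi\cdot B_\Phi$. Moreover, $\g n_\Phi\ominus[\g n_\Phi,\g n_\Phi]=\bigoplus_{\alpha\in\Lambda\setminus\Phi}\g n_\Phi^\alpha$.

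A subalgebra, or its connected group, is \emph{triangular} if it is solvable and its elements have real eigenvalues on $\g g$. By a theorem of Mostow and Vinberg~\cite{Mo2,Vi}, the maximal connected triangular subgroups of a connected Lie subgroup $H\subset G$ are conjugate in $H$. Since $G=KAN$, every triangular subalgebra is conjugate under $K$ to a subalgebra of $\g a\oplus\g n$. Its group is therefore closed and acts freely on $M$. Unipotent subalgebras are conjugate into $\g n$.

For any subalgebra $\g h$, the ideal $[\g h,\rad\g h]$ is unipotent and the quotient by it is a reductive Lie algebra \cite[Chapter~I, \S\S5--6]{Bo}. By Engel's theorem, a unipotent ideal $\g u$ of $\g h$ acts trivially on the composition factors of the $\g h$-module $\g g$. Therefore
\begin{equation}\label{eq:isotropic}
\B(\g h,\g u)=0.
\end{equation}

Finally, we need the real Kempf--Ness theorem \cite{RS,BL1}. Let $V$ be a Euclidean space, and let $L=(L\cap\s O(V))\Exp(\g l\cap\mathrm{Sym}(V))$ be a closed subgroup of $\s{GL}(V)$. Then an $L$-orbit in $V$ is closed if and only if it contains a vector $w$ with $\langle Y\cdot w,w\rangle=0$ for all $Y\in\g l$.

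\subsection{Reductive actions}\label{subsec:reductive}
In this subsection $\g r=\g r_s\oplus\g c$ is a subalgebra of $\g g$ with $\g r_s$ semisimple and $\g c$ central, and $R$ is its connected group. The Karpelevich--Mostow theorem~\cite{Mo1} says that a semisimple subalgebra of a real semisimple Lie algebra is conjugate, by an inner automorphism, to one that is invariant under a given Cartan involution.

\begin{lemma}\label{lem:mostow}
Assume that $\g c$ consists of semisimple elements and that $\g r$ lies in a $\theta$-invariant subalgebra $\g z$, with connected group $Z$. After conjugating $R$ by an element of $Z$, the orbit $R\cdot o$ is totally geodesic, and the hyperbolic part of each $X\in\g c$ is $X_{\g p}$.
\end{lemma}

\begin{proof}
The subalgebra $\g c$ lies in a Cartan subalgebra of the reductive Lie algebra $\g z$. After a conjugation, this Cartan subalgebra is $\theta$-invariant \cite[Chapter~VI, \S6]{Kn}. Then $\tilde{\g c}=\g c+\theta\g c$ is abelian and the operators in $\ad\g c$ are normal. This gives the last assertion, and it shows that $\g r$ centralizes $\tilde{\g c}$.

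Now apply the Karpelevich--Mostow theorem in the semisimple part of the $\theta$-invariant subalgebra $Z_{\g z}(\tilde{\g c})$. This makes $\g r_s$ invariant under $\theta$ and leaves $\g c$ fixed. The group of the $\theta$-invariant subalgebra $\g r_s\oplus\tilde{\g c}$ has a totally geodesic orbit through $o$, with tangent space $\g r_{\g p}$. This orbit equals $R\cdot o$.
\end{proof}

The next result is a cocompact version of the theorem of Alekseevsky and Di Scala quoted in the introduction.

\begin{proposition}\label{prop:reductive}
Assume that $R$ is closed, and let $P\ni o$ be an $R$-invariant minimal submanifold with $P/R$ compact. Then:
\begin{enumerate}[{\rm (i)}]
\item Each $X\in\g c$ is semisimple, with hyperbolic part $X_{\g p}$.
\item $P=R\cdot o$, and $P$ is totally geodesic.
\item Every minimal $R$-orbit has the form $\Exp(v)\cdot P$, where $v\in\g p$ and $[v,\g r]=0$.
\end{enumerate}
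\end{proposition}

\begin{proof}
A smooth convex $R$-invariant function on $M$ is subharmonic on $P$ by \eqref{eq:laplace}, and it attains its maximum over $P$. So it is constant on $P$, and its Hessian vanishes on $TP$.

For $X\in\g c$, apply this to $\frac12|X^*|^2$. Its Hessian at $o$ is $y\mapsto|[X_{\g k},y]|^2+|[X_{\g p},y]|^2$. Taking $y=X_{\g p}\in T_oP$ gives $[X_{\g k},X_{\g p}]=0$, which proves (i).

By Lemma~\ref{lem:mostow}, $R$ has a totally geodesic orbit $O$. Let $\pi\colon M\to O$ be the nearest point projection, and put $\varphi=\frac12d(\cdot,O)^2$. Let $\gamma\colon[0,1]\to M$ be the geodesic from $\pi(x)$ to $x$. Each vector at $x$ equals $J(1)$ for a Jacobi field $J$ along $\gamma$ with $J(0)$ tangent and $J'(0)$ normal to $O$. We have $d\pi(J(1))=J(0)$ and
\[
\Hess\varphi(J(1),J(1))=\int_0^1\bigl(|J'|^2-\langle\mathcal R(J,\dot\gamma)\dot\gamma,J\rangle\bigr)\geq0.
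\]
Hence, if $x\in P$ and $J(1)\in T_xP$, both terms of the integrand vanish. So $\pi|_P$ is an isometric immersion. Since $\pi(R\cdot x)=O$, it follows that $P=R\cdot x$ and that $\pi|_P$ is a Riemannian covering. As $O$ is simply connected, $\pi|_P$ is an isometry. But $\pi$ does not increase distances in $M$, so the intrinsic and extrinsic distances of $P$ agree. This proves (ii).

For (iii), repeat this argument with $O=P$ and with the other minimal orbit in place of $P$. Choose a point $x=\Exp(v)\cdot o$ of that orbit with $\pi(x)=o$. For $X\in\g r$ we may take $J=X^*\circ\gamma$. Then \eqref{eq:killing} gives $[X_{\g k},v]=[X_{\g p},v]=0$.
\end{proof}

\section{Unipotent subgroups and optimal directions}\label{sec:unipotent}

In this section we compare the volume of the orbits of a unipotent group with a Busemann function. Let $\g u\neq0$ be unipotent, with orthonormal basis $X_1,\dots,X_d$. Put $m=m(\g u)$ and $w=X_1\wedge\dots\wedge X_d$. For all $Y\in\g g$,
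\begin{equation}\label{eq:moment}
\langle Y\cdot w,w\rangle=\sum_i\langle[Y,X_i],X_i\rangle=\langle m,Y\rangle,
\end{equation}
and $Y$ normalizes $\g u$ if and only if $Y\cdot w\in\R w$. Define
\[
f\colon M\to\R,\qquad f(g\cdot o)=\log|g^{-1}\cdot w|.
\]
If $g$ normalizes $\g u$, then
\begin{equation}\label{eq:equivariance}
f(g\cdot x)=f(x)-\log\bigl|\det(\Ad(g)|_{\g u})\bigr|.
\end{equation}
A change of base point alters $f$ by a constant, so computations at $o$ are valid everywhere.

\begin{lemma}\label{lem:f}
The function $f$ is convex and Lipschitz, and $\nabla f(o)=-m$. A vector $v\in\g p$ satisfies $\Hess f(v,v)=0$ if and only if it normalizes $\g u$. For every $U$-invariant function $\varphi$ on $M$ and every $x\in M$,
\begin{equation}\label{eq:trace}
\tr_{T_x(U\cdot x)}\Hess\varphi=\langle\nabla f,\nabla\varphi\rangle(x).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\log|\Exp(-tv)\cdot w|$ at $t=0$ gives
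\[
df(v)=-\langle v\cdot w,w\rangle,\qquad \Hess f(v,v)=2\bigl(|v\cdot w|^2-\langle v\cdot w,w\rangle^2\bigr).
\]
The norm of $m$ is bounded independently of $\g u$. This proves everything except \eqref{eq:trace}. By \eqref{eq:isotropic}, $\g u$ is orthogonal to $\g u^t$. Hence
\begin{equation}\label{eq:frames}
e_i=\frac{X_i+X_i^t}{\sqrt2}\in\g p\qquad\text{and}\qquad k_i=\frac{X_i-X_i^t}{\sqrt2}\in\g k
\end{equation}
are orthonormal systems, and the $e_i$ span $T_o(U\cdot o)$. By \eqref{eq:killing}, the mean curvature vector of $U\cdot o$ is the normal component of $\sum_i[k_i,e_i]=m$. This is $m$ itself, since $m\perp\g u$ by \eqref{eq:moment}. Now apply \eqref{eq:laplace} to $U\cdot o$.
\end{proof}

\begin{lemma}\label{lem:z}
The subalgebra $\g z=N_{\g g}(\g u)\cap Z_{\g g}(m)$ is $\theta$-invariant, contains $N_{\g g}(\g u)\cap\g p$, and meets $\g u$ trivially. In particular, $m\neq0$.
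\end{lemma}

\begin{proof}
Let $X\in\g z$, with $X\cdot w=cw$. By \eqref{eq:moment},
\[
|X^t\cdot w|^2-|X\cdot w|^2=\langle m,[X,X^t]\rangle=\langle[m,X],X\rangle=0.
\]
Since $\langle X^t\cdot w,w\rangle=c$, it follows that $X^t\cdot w=cw$, so $X^t\in\g z$. If moreover $X\in\g u$, then $[X,X^t]\in\g u\cap\g p=0$. Thus $\ad X$ is both normal and nilpotent, and $X=0$.

If $v\in\g p$ normalizes $\g u$, choose the $X_i$ to be eigenvectors of $\ad v$. Then $v$ commutes with each $[X_i,X_i^t]$, and hence with $m$.
\end{proof}

The construction of $\xi$ in the next proposition follows~\cite{Ke,KLM}. We include it because the gradient curve that it uses is also needed for (ii).

\begin{proposition}\label{prop:kempf}
There are a point at infinity $\xi$, fixed by $N_G(\g u)$, and a number $\sigma>0$ with the following properties. If $b$ denotes $\sigma$ times a Busemann function of $\xi$, then:
\begin{enumerate}[{\rm (i)}]
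\item $\langle\nabla f,\nabla b\rangle\geq\sigma^2=|\nabla b|^2$ on $M$.
\item $f-b$ is invariant under the identity component of $N_G(\g u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a point at infinity $\eta$, put $s(\eta)=\lim_{t\to\infty}f(c(t))/t$, where $c$ is a unit speed ray ending at $\eta$. The limit exists and is independent of $c$, because $f$ is convex and Lipschitz. If $e_x(\eta)$ is the unit vector at $x$ pointing to $\eta$, convexity gives
\begin{equation}\label{eq:slope}
-|\nabla f(x)|\leq\langle\nabla f(x),e_x(\eta)\rangle\leq s(\eta).
\end{equation}
Conjugate $\g u$ into $\g n$. Then $s(\eta)<0$ when $\eta$ is given by a vector in the open positive Weyl chamber. Thus $|\nabla f|$ is bounded away from zero.

Let $x(t)$ be the integral curve of $-\nabla f$ starting at $o$. By convexity its speed is nonincreasing, so it has a limit $\sigma>0$. Hence
\[
\lim_{t\to\infty}\frac{f(x(t))}{t}=-\sigma^2,\qquad \limsup_{t\to\infty}\frac{d(o,x(t))}{t}\leq\sigma,\qquad d(o,x(t))\to\infty.
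\]
Along a subsequence, the segments from $o$ to $x(t)$ converge to a unit speed ray $c$. By convexity, $f(c(t))\leq f(o)-\sigma t$. So its endpoint $\xi$ satisfies $s(\xi)\leq-\sigma$. On the other hand, \eqref{eq:slope} at the points $x(t)$ shows that $s\geq-\sigma$ everywhere. Therefore $s(\xi)=-\sigma$, and (i) follows from \eqref{eq:slope} and $\nabla b(x)=-\sigma e_x(\xi)$.

The minimum point of $s$ is unique. Indeed, any two points at infinity lie in the boundary of a common flat. On the vectors of this flat, $s$ extends to a convex and positively homogeneous function. Two distinct unit minimizers $v,v'$ would give $s(v+v')\leq-2\sigma<-\sigma|v+v'|$, which is impossible. By \eqref{eq:equivariance}, $N_G(\g u)$ preserves $s$, so it fixes $\xi$.

Now let $X\in N_{\g g}(\g u)$. The functions $X^*f$ and $X^*b$ are constant. In particular $[X^*,\nabla f]=0$, so along $x(t)$ we have
\[
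\frac d{dt}|X^*|^2=-2\Hess f(X^*,X^*)\leq0.
\]
By (i), $|\nabla f-\nabla b|^2\leq|\nabla f|^2-\sigma^2$, which tends to zero along $x(t)$. Hence the constant $X^*(f-b)$ is zero. This proves (ii).
\end{proof}

\section{The structural result}\label{sec:structural}

This section contains the proof of Theorem~\ref{th:main}. Lemma~\ref{lem:converse} shows that balanced pairs give minimal submanifolds, and Lemma~\ref{lem:harmonic} is a maximum principle for nonunimodular groups. The main step is Proposition~\ref{prop:structure}.

\begin{lemma}\label{lem:converse}
If $(\g t,\g u)$ is balanced, then $P(\g t,\g u)$ is minimal. It is the orbit through $o$ of a triangular group with Lie algebra $\g a'\oplus\g n'$, where $\g a'\subset\g p$ is abelian and $\g n'$ is a unipotent ideal.
\end{lemma}

\begin{proof}
The subalgebra $\g r=[\g t,\g t]\oplus\g t$ is $\theta$-invariant and normalizes $\g u$. Let $\g a'\oplus\g n''$, with $\g a'\subset\g t$, be the solvable part of an Iwasawa decomposition of $\g r$. Its group is transitive on $\Exp(\g t)\cdot o$. The subalgebra $\g a'+\g n''+\g u$ is solvable. By Lie's theorem it is triangular and $\g n'=\g n''+\g u$ is unipotent. This proves the second assertion.

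By \eqref{eq:isotropic}, applied to $\g r+\g u$, the tangent space at $o$ is the orthogonal sum $\g t\oplus\g u_{\g p}$. The second fundamental form vanishes on $\g t\times\g t$. Its trace on $\g u_{\g p}$ is the normal component of $m(\g u)$, which is zero by (BP2).
\end{proof}

\begin{lemma}\label{lem:harmonic}
Let a connected Lie group $H$ act properly and isometrically on a Riemannian manifold $P$, with $P/H$ compact. Let $\varphi$ be a smooth function such that $\varphi(h\cdot x)=\det\Ad_H(h)\,\varphi(x)$ for all $h$ and $x$. If $\Delta_P\varphi\leq0$, then $\Delta_P\varphi=0$.
\end{lemma}

\begin{proof}
Let $dh$ be a left Haar measure. Choose a smooth compactly supported function $\rho\geq0$ with $\int_H\rho(h^{-1}\cdot x)\,dh=1$ for all $x\in P$. Inversion maps $dh$ to $\det\Ad_H(h)\,dh$. Therefore
\begin{align*}
\int_P\rho\,\Delta_P\varphi&=\int_P\int_H\varphi(x)\,(\Delta_P\rho)(x)\,\rho(h^{-1}\cdot x)\,dh\,dx\\
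&=\int_P\varphi(x)\rho(x)\int_H(\Delta_P\rho)(h\cdot x)\det\Ad_H(h)\,dh\,dx\\
&=\int_P\varphi(x)\rho(x)\int_H(\Delta_P\rho)(h^{-1}\cdot x)\,dh\,dx.
\end{align*}
The last inner integral is $\Delta_P1=0$. So $\Delta_P\varphi$ vanishes where $\rho>0$, and this set meets every orbit.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $H\subset G$ be a connected closed subgroup, and let $P\ni o$ be an $H$-invariant minimal submanifold with $P/H$ compact. Let $\g u\neq0$ be a unipotent ideal of $\g h$ such that $\g h/\g u$ is reductive. Let $f$, $b$ and $\sigma$ be associated with $\g u$ as in Section~\ref{sec:unipotent}, and put $\beta=m(\g u)$ and $\g r=\g h\cap\g l_\beta$. Then:
\begin{enumerate}[{\rm (i)}]
\item Along $P$ we have $\nabla f=\nabla b\in TP$ and $\Delta_Pb=\sigma^2$. In particular, $\nabla b(o)=-\beta$.
\item $\g u\subset\g n_\beta$, $\g h=\g r\oplus\g u$ and $P\subset U\cdot F_\beta$.
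\item $R\cdot o$ is totally geodesic, $(\g r_{\g p},\g u)$ is a balanced pair, and $P=H\cdot o=P(\g r_{\g p},\g u)$.
\item The center of $\g r$ consists of semisimple elements, and $\beta$ is the hyperbolic part of one of them.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in P$, let $E_x=T_xP\ominus T_x(U\cdot x)$. By \eqref{eq:equivariance} and Proposition~\ref{prop:kempf}(ii), $b$ is $U$-invariant. We use in turn the minimality of $P$, the convexity of $b$, formula \eqref{eq:trace} and Proposition~\ref{prop:kempf}(i), and we obtain
\begin{equation}\label{eq:chain}
\Delta_Pb=\tr_{T_xP}\Hess b\geq\tr_{T_x(U\cdot x)}\Hess b=\langle\nabla f,\nabla b\rangle\geq\sigma^2\geq|\nabla^Pb|^2.
\end{equation}
Hence $\Delta_Pe^{-b}=e^{-b}(|\nabla^Pb|^2-\Delta_Pb)\leq0$.

Since $H$ is connected and $\g h/\g u$ is reductive, $\det\Ad_H(h)=\det(\Ad(h)|_{\g u})$. So $e^{-b}$ satisfies the hypotheses of Lemma~\ref{lem:harmonic}, again by \eqref{eq:equivariance} and Proposition~\ref{prop:kempf}(ii). It follows that equality holds throughout \eqref{eq:chain}. In other words, along $P$,
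\begin{equation}\label{eq:equalities}
E\subset\ker\Hess b,\qquad \langle\nabla f-\nabla b,\nabla b\rangle=0,\qquad \nabla b\in TP.
\end{equation}

Now consider the $H$-invariant function $\psi=f-b$. By \eqref{eq:trace} and \eqref{eq:equalities},
\[
\Delta_P\psi=\langle\nabla f,\nabla\psi\rangle+\tr_E\Hess f=|\nabla\psi|^2+\tr_E\Hess f\geq0.
\]
As $\psi$ attains its maximum over $P$, it is constant on $P$. Thus the full gradient $\nabla\psi$ vanishes along $P$, and $\Hess f$ vanishes on $E$. This proves (i), and shows that $\xi$ is the endpoint of $\Exp(t\beta)\cdot o$. Since $b$ is $U$-invariant, $\nabla b\in E$. With Lemma~\ref{lem:f} we get
\begin{equation}\label{eq:E}
\beta\in E_o,\qquad [E_o,\g u]\subset\g u.
\end{equation}

The group $H$ fixes $\xi$, so $\g h\subset\g l_\beta\oplus\g n_\beta$. The ideal $\g u$ is invariant under $\ad\beta$ by \eqref{eq:E}, and $\g u\cap\g l_\beta=0$ by Lemma~\ref{lem:z}. Hence $\g u\subset\g n_\beta$. Using \eqref{eq:horo}, define
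\begin{equation}\label{eq:q}
q\colon M\to U\backslash N_\beta,\qquad q(n\cdot x)=Un.
\end{equation}
The differential of $q$ vanishes on the $U$-orbits and on $\ker\Hess b$. By \eqref{eq:equalities}, $q$ is constant on $P$, that is, $P\subset U\cdot F_\beta$.

Let $X+Y\in\g h$, with $X\in\g l_\beta$ and $Y\in\g n_\beta$. Then $X_{\g p}+Y_{\g p}\in T_oP\subset(\g l_\beta\cap\g p)\oplus\g u_{\g p}$, so $Y_{\g p}\in\g u_{\g p}$. The projection to $\g p$ is injective on $\g n_\beta$, and thus $Y\in\g u$. This proves (ii).

It follows that $H=UR$, where $R$ is the identity component of the closed group $H\cap Z_G(\beta)$. Also, \eqref{eq:horo} identifies $P$ with $U\times P_0$, where $P_0=P\cap F_\beta$. So $P_0$ is a connected $R$-invariant submanifold with tangent spaces $E_x$, and $P_0/R=P/H$ is compact.

We claim that $P_0$ is minimal. Its mean curvature vector $\mathcal H_0$ is tangent to $F_\beta$ and orthogonal to $E$, so it is normal to $P$. Along $P_0$, the mean curvature vector of $P$ is the normal component of $\mathcal H_0-\nabla f$. Since $\nabla f$ is tangent to $P$, we get $\mathcal H_0=0$.

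As $\g r\cong\g h/\g u$ is reductive, Proposition~\ref{prop:reductive} shows that $P_0=R\cdot o$ and that $P_0$ is totally geodesic. Thus $E_o=\g r_{\g p}$ is a Lie triple system, and (iii) follows from \eqref{eq:E}.

By the same proposition, every central $X\in\g r$ is semisimple with hyperbolic part $X_{\g p}$. In particular, $X_{\g p}$ centralizes $\g r$. Write $\beta=X_{\g p}+Y_{\g p}$ with $X$ central and $Y\in[\g r,\g r]$. Then $Y_{\g p}=\beta-X_{\g p}$ centralizes $\g r$, so $|Y_{\g p}|^2=\B(Y_{\g p},Y)=0$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are trivial, and (iii)$\Rightarrow$(i) is Lemma~\ref{lem:converse}.

Assume (ii), and put $\g u=[\g h,\rad\g h]$. Then (iii) and the transitivity of $H$ follow from Proposition~\ref{prop:reductive} if $\g u=0$, and from Proposition~\ref{prop:structure} otherwise.

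Assume (iii), and let $\g a'\oplus\g n'$ be as in Lemma~\ref{lem:converse}. Then $T_oP=\g a'\oplus\g n'_{\g p}$, and the sum is orthogonal by \eqref{eq:isotropic}. As in the proof of that lemma, the mean curvature vector of $P$ is the normal component of $m(\g n')$. So $m(\g n')$ is tangent to $P$. It is orthogonal to $\g n'_{\g p}$ by \eqref{eq:moment}, and hence lies in $\g a'$. Thus $(\g a',\g n')$ is balanced and $P=P(\g a',\g n')$, which is (iv).

Conjugate pairs clearly give congruent submanifolds. Conversely, suppose that two pairs $(\g t_1,\g u_1)$ and $(\g t_2,\g u_2)$ as in (iv) give congruent submanifolds. By homogeneity the congruence can be chosen in $K$, so we may assume that both pairs give the same $P$. Let $H$ be the identity component of the stabilizer of $P$, and let $S_j\subset H$ be the triangular group with Lie algebra $\g s_j=\g t_j\oplus\g u_j$.

Triangular subgroups of $H$ act freely on $P$, and $S_j$ acts transitively. Hence each $S_j$ is a maximal connected triangular subgroup of $H$, and $S_1$ and $S_2$ are conjugate in $H$. Since $H=(H\cap K)S_1$, they are conjugate under $K$. Finally, $\g s_j$ determines the pair: $\g t_j=\g s_j\cap\g p$, and $\g u_j$ is the set of nilpotent elements of $\g s_j$.
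\end{proof}

\begin{remark}
For a given $M$, the moments of balanced pairs fall into finitely many $K$-orbits. This follows from Kirwan's argument~\cite{Ki}. Conjugate $\beta=m(\g u)$ into $\g a$, and decompose $w=\sum w_\mu$ into nonzero weight vectors for $\g a$, with the weights viewed as elements of $\g a$. By \eqref{eq:moment}, $\beta=\sum|w_\mu|^2\mu$. Moreover $\beta\cdot w=|\beta|^2w$, so $\langle\mu,\beta\rangle=|\beta|^2$ for each $\mu$ that occurs. Therefore $\beta$ is the point closest to the origin in the convex hull of these weights. There are only finitely many such points, and they can be computed from the root system and its multiplicities.
\end{remark}

\section{Applications}\label{sec:applications}

We now derive the remaining theorems: the existence and uniqueness of minimal orbits (\S\ref{subsec:existence}), their variational properties (\S\ref{subsec:stable}), and the two explicit descriptions (\S\ref{subsec:explicit}).

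\subsection{Existence and uniqueness of minimal orbits}\label{subsec:existence}\hfill

Throughout this subsection, $\g u=[\g h,\rad\g h]$.

\begin{proof}[Proof of Theorem~\ref{th:existence}]
If $\g u=0$, then (M2) is automatic, and the theorem follows from Lemma~\ref{lem:mostow} and Proposition~\ref{prop:reductive}. So let $\g u\neq0$.

Suppose that $H\cdot o$ is minimal. The subalgebra $\g r$ of Proposition~\ref{prop:structure} satisfies (M1), and $m(\g u)\in\g a_{\g r}\subset\g p$. By \eqref{eq:moment}, $m(\g u)$ is the element $\beta$ defined in the introduction, and $\langle Y\cdot w,w\rangle=0$ for all $Y\in\g l'$. We have $L'=Z_K(\beta)^0\Exp(\g l'\cap\g p)$, so the Kempf--Ness theorem gives (M2).

Conversely, assume (M1) and (M2). These conditions are invariant under conjugation, and $\beta$ is hyperbolic, so we may assume that $\beta\in\g p$. By the Kempf--Ness theorem and \eqref{eq:moment}, a further conjugation by an element of $L'$ makes $m(\g u)$ orthogonal to $\g l'$. Since $\beta$ normalizes $\g u$, it commutes with $m(\g u)$ by Lemma~\ref{lem:z}. Hence the nonzero vector $m(\g u)$ is a multiple of $\beta$. From $\langle m(\g u),\beta\rangle=\tr(\ad\beta|_{\g u})=|\beta|^2$ we conclude that $m(\g u)=\beta$.

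Now $\g r$ lies in the $\theta$-invariant subalgebra $\g z$ of Lemma~\ref{lem:z}, and conjugation by $Z$ preserves $\g u$ and $\beta$. By Lemma~\ref{lem:mostow}, we may assume that $R\cdot o$ is totally geodesic and that $\beta\in\g r_{\g p}$. Since $\g r_{\g p}\subset\g z$, the pair $(\g r_{\g p},\g u)$ is balanced. So $H\cdot o=P(\g r_{\g p},\g u)$ is minimal.

For uniqueness, let $P=H\cdot o$ and $P'$ be minimal orbits. We use the notation of Proposition~\ref{prop:structure} for $P$. The functions $f$ and $b$ depend only on $\g u$, so \eqref{eq:equalities} also holds along $P'$. Hence the map $q$ of \eqref{eq:q} has a constant value $Un$ on $P'$.

Let $X$ be a central element of $\g r$ with hyperbolic part $\beta$. Since $\Exp(tX)$ preserves both $P'$ and $F_\beta$, we have $Un=U\Exp(tX)\,n\Exp(-tX)$ for all $t$. Letting $t\to-\infty$ gives $n\in U$. Therefore $P'$ meets $F_\beta$ at some point $o'$. The transvection at $o'$ determined by $-\nabla b(o')$ is again $\beta$. So Proposition~\ref{prop:structure}, applied at $o'$, shows that $R\cdot o'$ is totally geodesic.

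By Proposition~\ref{prop:reductive}(iii), we may assume that $o'=\Exp(v)\cdot o$ with $v\in\g p$ and $[v,\g r]=0$. The function $f-b$ is convex on $F_\beta$, where $b$ is affine, and it is critical at $o$ and $o'$. Hence it is constant on the segment between these points, and $\Hess f(v,v)=0$. By Lemma~\ref{lem:f}, $v$ normalizes $\g u$. Thus $\Exp(v)$ normalizes $H$ and maps $P$ to $P'$.
\end{proof}

\subsection{Stability and calibrations}\label{subsec:stable}\hfill

Let $P=P(\g t,\g u)$ with $\g t$ abelian, and put $\beta=m(\g u)$ and $\sigma=|\beta|$. If $\g u=0$, then $P$ is a flat, $\sigma=0$, and stability is clear. So we assume that $\g u\neq0$. Proposition~\ref{prop:structure} then provides a function $b$ on $P$ with $|\nabla^Pb|=\sigma$ and $\Delta_Pb=\sigma^2$.

We first estimate the shape operators $\mathcal S_\nu$. The trace of the first inequality below is a non-strict form of the strong stability condition of Tsai and Wang~\cite{TW}.

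\begin{lemma}\label{lem:shape}
For every unit normal vector $\nu$ at $o$ and every $y\in T_oP$,
\[
|\mathcal S_\nu y|\leq|[\nu,y]|\qquad\text{and}\qquad \tr\mathcal S_\nu^2\leq\sqrt3\,\sigma\|\mathcal S_\nu\|,
\]
where $\|\cdot\|$ is the operator norm.
\end{lemma}

\begin{proof}
By \eqref{eq:killing}, $\mathcal S_\nu$ vanishes on $\g t$. With the notation of \eqref{eq:frames}, we also have
\[
\langle\mathcal S_\nu y,e_i\rangle=\langle[k_i,y],\nu\rangle=\langle k_i,[\nu,y]\rangle.
\]
The $k_i$ are orthonormal, so the first estimate is Bessel's inequality.

Choose the $X_i$ so that $\mathcal S_\nu e_i=a_ie_i$. Then $a_i=\langle m_i,\nu\rangle$, where $m_i=[X_i,X_i^t]$. Moreover,
\[
\langle m_i,m_j\rangle=\langle[m_i,X_j],X_j\rangle=|[X_i^t,X_j]|^2-|[X_i,X_j]|^2.
\]
Put $T_1=\sum_{i,j}|[X_i^t,X_j]|^2$ and $T_2=\sum_{i,j}|[X_i,X_j]|^2$, so that $T_1-T_2=\sigma^2$. Since $\langle[X_i^t,X_j],X_l\rangle=\langle X_j,[X_i,X_l]\rangle$, the components along $\g u$ contribute $T_2$ to $T_1$. By transposition, so do the components along $\g u^t$. Thus $T_1\geq2T_2$, and
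\[
\sum_{i,j}|\langle m_i,m_j\rangle|\leq T_1+T_2\leq3\sigma^2.
\]
It follows that $\tr\mathcal S_\nu^2=\langle\sum_ia_im_i,\nu\rangle\leq|\sum_ia_im_i|\leq\sqrt3\,\sigma\max_i|a_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
In terms of an orthonormal tangent frame $y_j$, the second variation is
\[
\int_P\Bigl(|\nabla^\perp V|^2-\sum_j\langle\mathcal R(V,y_j)y_j,V\rangle-\tr\mathcal S_V^2\Bigr).
\]
By \eqref{eq:killing}, Lemma~\ref{lem:shape} and homogeneity, it is at least $\int_P|\nabla^\perp V|^2$. Integration by parts gives
\[
\sigma^2\int_P|V|^2=\int_P|V|^2\Delta_Pb\leq2\sigma\int_P|V|\,|\nabla^\perp V|,
\]
and (i) follows from the Cauchy--Schwarz inequality.

For (ii), scale the metric so that $\kappa=1$ and $\sigma\geq100$. By Lemma~\ref{lem:shape}, $\|\mathcal S_\nu\|\leq1$ and $\tr\mathcal S_\nu^2\leq2\sigma$ for all unit normal vectors $\nu$. In particular, for $x\in M$ and a unit speed geodesic $\gamma$ of $P$,
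\begin{equation}\label{eq:convex}
\frac{d^2}{ds^2}\,\frac12d(x,\gamma(s))^2\geq1-d(x,\gamma(s)).
\end{equation}

We first show that $P$ has a tubular neighborhood of radius $1/10$. Let $d_P$ be the intrinsic distance. Taking $x=\gamma(0)$ in \eqref{eq:convex} and integrating twice, we see that $d\geq d_P/2$ whenever $d_P\leq1$. We claim that $d\leq1/5$ implies $d_P\leq2/5$.

By homogeneity, it suffices to consider the points $o$ and $na\cdot o$, with $n\in U$ and $a\in\Exp(\g t)$. The rays $\Exp(t\beta)\cdot o$ and $na\Exp(t\beta)\cdot o$ lie in $P$ and are asymptotic. So their distance in $M$ stays at most $1/5$, and their distance in $P$ never lies in $(2/5,1]$. Since $\g u\subset\g n_\beta$, both distances tend to $d(o,a\cdot o)$ as $t\to\infty$. The claim follows by continuity.

Now let $r(x)=d(x,P)<1/10$. By the claim, any two points of $P$ nearest to $x$ are joined by a geodesic of $P$ of length at most $2/5$. Along this geodesic the right-hand side of \eqref{eq:convex} is positive, so the two points coincide. By the implicit function theorem, the nearest point projection $\pi$ and the function $r^2$ are smooth on $\{r<1/10\}$.

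Write $x=\exp_p(r\nu)$, where $p=\pi(x)$, and let $a_i$ be the eigenvalues of $\mathcal S_\nu$. Then $d\pi=Q^{-1}C$, where $Q$ is the Hessian on $P$ of $\frac12d(x,\cdot)^2$ at $p$, and $C$ is the tangential part of $d(\exp_p^{-1})$. Nonpositive curvature gives $Q\geq1-r\mathcal S_\nu$ and $\|C\|\leq1$. Hence the singular values of $d\pi$, suitably ordered, are bounded by the numbers $(1-ra_i)^{-1}$. Since $\sum a_i=0$ and $\log(1-s)\geq-s-s^2$ for $|s|\leq1/2$,
\[
\prod_i(1-ra_i)^{-1}\leq e^{2\sigma r^2}.
\]

The form $\omega=\sigma^{-2}\iota_{\nabla b}\vol_P$ on $P$ satisfies $d\omega=\vol_P$ and $|\omega|=1/\sigma$. Therefore
\[
|\pi^*\vol_P|\leq e^{2\sigma r^2},\qquad |\pi^*\omega|\leq\frac{1+r}{\sigma}\,e^{2\sigma r^2}.
\]
Choose a smooth function $\zeta$ on $[0,\infty)$ with $\zeta(0)=1$, $|\zeta'|\leq1/8$ and $0\leq\zeta(s)\leq\max\{0,1-s/9\}$. Put $s=\sigma^2r^2$ and
\[
\Omega=d\bigl(\zeta(s)\,\pi^*\omega\bigr)=\zeta(s)\,\pi^*\vol_P+2\sigma^2r\,\zeta'(s)\,dr\wedge\pi^*\omega.
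\]
This form is supported in $\{r\leq3/100\}$. It extends by zero to a smooth closed form on $M$, and it restricts to $\vol_P$ on $P$. Its two summands are orthogonal, because $d\pi(\nabla r)=0$. On its support $(1+r)^2\leq11/10$, so
\[
|\Omega|^2\leq e^{4s/\sigma}\Bigl(1-\frac s9+\frac{11s}{160}\Bigr)\leq e^{s/25}\Bigl(1-\frac s{25}\Bigr)\leq1.
\]
Thus $\Omega$ calibrates $P$, and $P$ is area-minimizing by Stokes' theorem.

Finally, let $M$ be irreducible, and let $r$ now denote its rank. We may take $\kappa=|\delta|^2$, where $\delta$ is the highest restricted root. Conjugate $\g u$ into $\g n$, and let $H_0\in\g a$ satisfy $\alpha(H_0)=1$ for all $\alpha\in\Lambda$. By \eqref{eq:moment},
\[
\sigma|H_0|\geq\langle\beta,H_0\rangle\geq\dim\g u\geq\dim P-r.
\]
The product $|H_0||\delta|$ does not depend on the scale. In the standard coordinates for the classical root systems, the entries of $H_0$ are bounded by $r$, and $|\delta|\leq2$. There are only finitely many other root systems, so $|H_0||\delta|\leq c_0r^{3/2}$ for a universal constant $c_0$. We can take $c=100c_0+1$.
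\end{proof}

\subsection{Irreducible slice representations and spaces of rank one}\label{subsec:explicit}\hfill

In both of these situations, the balanced pairs can be read off from the root space decomposition.

\begin{proof}[Proof of Theorem~\ref{th:slice}]
Let $P=H\cdot o$ and $H_o=H\cap K$. The slice representation has no nonzero fixed vector, so $P$ is minimal. If $\g u=[\g h,\rad\g h]$ vanishes, then $P$ is totally geodesic, which is case (CE) with $\Phi=\Lambda$.

Otherwise, $P=P(\g t,\g u)$ as in Proposition~\ref{prop:structure}. Conjugate $\beta$ into the closed positive Weyl chamber, and let $\Phi$ be the set of simple roots that vanish on $\beta$. The group $H_o$ normalizes $\g u$, so it fixes $\beta$ and centralizes $\g a_\Phi$. With $\g v=\g n_\Phi\ominus\g u$, the normal space splits into $H_o$-invariant summands as
\[
\bigl((\g l_\beta\cap\g p)\ominus\g t\bigr)\oplus\g v_{\g p}.
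\]
By irreducibility, one of them is zero.

Assume that $\g v=0$. The normal components of the vectors in $\g a_\Phi$ are fixed by $H_o$, so $\g a_\Phi\subset\g t$. Then $\g t\ominus\g a_\Phi$ is the tangent space of a totally geodesic submanifold $O\subset B_\Phi$, and $P=A_\Phi N_\Phi\cdot O$. This is case (CE).

Assume now that $\g v\neq0$, so that $\g t=\g l_\beta\cap\g p$. The operators in $\ad\g t$ are self-adjoint and preserve $\g u$ and $\g n_\Phi$. Hence $\g v$ is invariant under $\g a$ and $\g s_\Phi$. Its weight spaces for $\g a_\Phi$ are $H_o$-invariant, so there is only one.

A proper subalgebra of a nilpotent Lie algebra does not project onto the abelianization. Therefore $\g v$ meets $\g n_\Phi\ominus[\g n_\Phi,\g n_\Phi]$ nontrivially, and it follows that $\g v\subset\g n_\Phi^\alpha$ for some $\alpha\in\Lambda\setminus\Phi$. Finally, $F_\beta$ is the orbit of the group with Lie algebra $\g a\oplus(\g n\ominus\g n_\Phi)$. So $P=U\cdot F_\beta$ is the orbit described in (NC).
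\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank1}]
Let $(\g t,\g u)$ be balanced, with $\g t$ abelian. After conjugation by $K$, we have $\g t\subset\g a$ and $\g u\subset\g n$. If $\g t=0$, then $m(\g u)=0$, so $\g u=0$ by Lemma~\ref{lem:z}, and $P(\g t,\g u)$ is a point.

Otherwise $\g t=\g a$. The $\g a$-invariant subalgebras of $\g n$ are exactly the sums $\g w_1\oplus\g w_2$ in the statement. For each of them, $m(\g u)$ commutes with $\g a$ by Lemma~\ref{lem:z}. Hence $m(\g u)\in\g a$, and (BP2) holds automatically.

By \eqref{eq:moment}, $m(\g u)$ lies in the positive half of $\g a$ when $\g u\neq0$. So an element of $K$ that maps one such pair to another centralizes $\g a$. The assertion about congruence now follows from Theorem~\ref{th:main}.
\end{proof}

\end{document}
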